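\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\RR}{\mathbb{R}}

\title{Non-Abelian Solitons without Spherical Symmetry\\ in N=4 Gauged Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We consider static, purely magnetic fields in the N=4 supergravity with
gauge group SU(2)$\times[{\rm U}(1)]^3$ and impose no spatial symmetry.
The supersymmetric configurations form two classes, each governed by one
scalar equation. For the class containing the Chamseddine--Volkov monopole,
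this is the equation for hypersurfaces of constant mean curvature in
$\HH\times\RR$. We use it to prove that there is a continuum of
inequivalent, axially symmetric, non-Abelian monopoles of unit charge.
They are smooth, geodesically complete and globally hyperbolic, and they have
four supercharges. In ten dimensions they give complete non-K\"ahler
geometries of cohomogeneity two on the deformed conifold.

\section{Introduction}

Regular supersymmetric solitons in which gravity interacts with a
non-Abelian gauge field are rare. The basic example was found by Chamseddine
and Volkov \cite{CV1,CV2} in the Freedman--Schwarz model \cite{FS}.
They solved the supersymmetry conditions for static, spherically symmetric,
purely magnetic fields and obtained a globally regular monopole with 1/4 of
the supersymmetries, unique up to a constant shift of the dilaton.
We call it the CV monopole. Its ten-dimensional form describes five-branes
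wrapped on a two-sphere \cite{MN}, and its internal space is the deformed
conifold \cite{PT}.

Later work has gone in two directions. Within the four-dimensional model,
non-supersymmetric solitons and black holes were studied in \cite{GTV},
planar and hyperbolic analogues of the monopole in \cite{Radu}, and a
regular supersymmetric Abelian string was found in \cite{COO}.
In ten dimensions one can excite fields that the model does not contain.
This gives an SU(2)$\times$SU(2)-invariant family of deformations of the
monopole \cite{BB}, whose existence and completeness have recently been
proved by Foscolo and Garcia-Fernandez \cite{FG} and by Podest\`a and
Raffero \cite{PR}. All of these solutions come from ordinary differential
equations. To our knowledge, the CV monopole has remained the only known
regular, purely magnetic, supersymmetric non-Abelian soliton of the model.

Here we drop the assumption of spatial symmetry, and obtain two results.
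The first is the local classification of the static, purely magnetic
supersymmetric fields. In the main class, space carries a hidden hyperbolic
metric, and all fields are expressed through one function obeying
\be\label{cmc0}
\dv\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=2\qquad\text{on }\HH .
\ee
The CV monopole and the Abelian string are the spherical and the cylindrical
solutions of this equation. The second result is that for every
$\lambda\in(0,1/3)$ there is a globally regular, axially symmetric monopole,
and that different values of $\lambda$ give inequivalent solutions.
They tend to the CV monopole as $\lambda\to1/3$ and to the string as
$\lambda\to0$.

Equation (\ref{cmc0}) describes graphs of critical constant mean curvature
in $\HH\times\RR$. Its rotationally invariant solutions are given in
\cite{BS}, and its two-dimensional analogue was solved in \cite{FM}.
We have not seen it related to supergravity before.
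Our existence proof follows a strategy known for translating solitons of
the mean curvature flow \cite{Wang,HIMW}: one solves Dirichlet problems on
large ellipsoids and prescribes the Hessian at the minimum.
The flying wing Ricci solitons \cite{Lai} arise in a similar way.
Our gradient bound uses the method of \cite{Kor}. What is special here is
that the bound is linear in $f$, and this makes the spacetime complete.

Section 2 introduces the model and Section 3 the equations for the Killing
spinors, which are solved in Section 4. The new solitons are constructed in
Section 5, and their behaviour at infinity is examined in Section 6.
Section 7 treats their ten-dimensional form, and Section 8 lists the
results and what remains open.

Spatial frame indices $i,j,k,\ldots$ and group indices $a,b,c$ take three
values and are summed when repeated. For triplets of forms we write
$(X\times Y)^a=\epsilon_{abc}X^b\wedge Y^c$ and $X\cdot Y=X^a\wedge Y^a$.

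\section{The model}

As in \cite{CV2}, we take the gauge couplings to be $g_1=1$, $g_2=0$ and set
the Abelian vectors and the axion to zero. The Lagrangian is then
\be\label{L}
-\tfrac14R+\tfrac12\,\partial_\mu\phi\,\partial^\mu\phi
-\tfrac14e^{2\phi}F^a_{\mu\nu}F^{a\mu\nu}+\tfrac18e^{-2\phi},
\qquad F=dA+\tfrac12A\times A .
\ee
A static, purely magnetic configuration consists of a metric $h$,
a connection $A$ and two positive functions $n$, $W$ on a connected
three-manifold $M$, with
\be\label{metric}
ds^2=2e^{2\phi}(n^2dt^2-h),\qquad 2e^{2\phi}=a^2W .
\ee
Here $a$ is a constant. We put $u=\ln W$ and $\nu=1/W$.
Let $e^i$ be an orthonormal coframe of $h$ and $\varpi$ its spin connection,
so that $de+\varpi\times e=0$. The magnetic field is defined by
$F^a=B^a_k*e^k$.

The model is the reduction of N=1, D=10 supergravity on $S^3\times T^3$
\cite{CV2}. In the string frame the ten-dimensional fields are
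\be\label{lift}
\begin{gathered}
d\tilde s^2=n^2dt^2-d\vec y^{\,2}-(h+\Theta^a\Theta^a),\qquad
e^{-2\Phi}\propto W,\\
H=\Theta^1\wedge\Theta^2\wedge\Theta^3-F\cdot\Theta ,
\end{gathered}
\ee
where $\Theta=A-\theta$ and the forms $\theta^a$ on $S^3$ obey
$d\theta+\frac12\theta\times\theta=0$.
We write $M_6$ for the $S^3$ bundle over $M$ with metric
$h+\Theta^a\Theta^a$. Since
$d\Theta+A\times\Theta=F+\frac12\Theta\times\Theta$ and $F\cdot F=0$,
one has $dH=0$.

We shall use the following known fact \cite{GMW} (see also \cite{FG}, Sec.~2.1).
If a background $\RR^{1,3}\times M_6$ with $dH=0$ has a Killing spinor, then
it solves the ten-dimensional field equations. The action for (\ref{L}) is
the ten-dimensional action evaluated on the reduction ansatz, so the
four-dimensional equations hold as well. It is therefore enough to solve the
supersymmetry constraints.

\section{Supersymmetry constraints}

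The four-dimensional supersymmetry parameters are the ten-dimensional
spinors whose components in the frame $(e^i,\Theta^a)$ do not depend on the
internal coordinates. Following \cite{CV2}, we take them to be independent
of time. The time component of the gravitino equation is then
$\partial_in\,\Gamma^i\epsilon=0$. Hence $n$ is constant, and we set $n=1$.

The Killing spinors are now sums of terms $\epsilon_4\otimes\eta+{\rm c.c.}$,
where $\epsilon_4$ is a constant Weyl spinor on $\RR^{1,3}$ and $\eta$ is a
chiral spinor on $M_6$ with
\be\label{kse}
\Big(\nabla_C-\tfrac18H_{CAB}\Gamma^{AB}\Big)\eta=0,\qquad
\Big(\Gamma^A\partial_A\Phi-\tfrac1{12}H_{ABC}\Gamma^{ABC}\Big)\eta=0 .
\ee
Each complex solution $\eta$ accounts for four of the sixteen real
supercharges.

The Levi-Civita connection of $M_6$ has the components
\[
-\epsilon_{ijk}\varpi^k-\tfrac12F^a_{ij}\Theta^a,\qquad
-\epsilon_{abc}(A^c-\tfrac12\Theta^c),\qquad \tfrac12F^a_{ij}e^j
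\]
in the $ij$, $ab$ and $ai$ directions. The torsion term in (\ref{kse})
changes these into $-\epsilon_{ijk}\varpi^k$, $-\epsilon_{abc}A^c$ and
$F^a_{ij}e^j$. No $\Theta$ remains, so the equations along $S^3$ hold
identically. Take $\Gamma^i=\sigma_i\otimes1\otimes\sigma_1$ and
$\Gamma^a=1\otimes\tau_a\otimes\sigma_2$, where $\sigma$ and $\tau$ are Pauli
matrices, and let $\eta$ be the upper component in the last factor.
Then (\ref{kse}) becomes
\begin{align}
&d\eta-\tfrac i2(\varpi\cdot\sigma+A\cdot\tau)\eta
=\tfrac i2\,\epsilon_{ijk}\,e^jB^a_k\,\sigma_i\tau_a\,\eta, \label{grav}\\
&(u_k\sigma_k-1+B^a_k\sigma_k\tau_a)\,\eta=0, \label{dil}
\end{align}
where $du=u_ke^k$.

Regard $\eta$ as a $2\times2$ matrix $q$, on which $\sigma_k$ acts as
$q\mapsto\sigma_kq$ and $\tau_a$ as $q\mapsto-q\sigma_a$.
The connection in (\ref{grav}) is unitary, so we can normalize
$\tr qq^\dagger=2$. Let $\tilde q$ be the adjugate of $q$, and define $N_{kl}$
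by $B^a_k\,q\sigma_a\tilde q=N_{kl}\sigma_l$.
Multiplying (\ref{dil}) by $\tilde q$ gives
\be\label{N}
N_{kk}=-\det q,\qquad i\epsilon_{klj}N_{kl}=u_j\det q .
\ee
Equation (\ref{grav}) gives $d\det q=-i\epsilon_{klj}N_{kl}e^j$. Therefore
\be\label{det}
W\det q={\rm const}.
\ee
There are thus two classes: either $\det q$ vanishes nowhere (class I),
or it vanishes identically (class II).

\section{The Bogomol'nyi equations}

\noindent{\bf 1. Class I: a flat connection.--}
By a constant change of the phase of $q$ and a choice of $a$ we arrange that
$\det q=\nu$. Then $\Lambda=q/\sqrt\nu$ takes values in SL(2,$\mathbb C$).
Let $A'$ be the complex gauge transform of $A$,
\[
A'\cdot\sigma=\Lambda(A\cdot\sigma)\Lambda^{-1}-2i\,d\Lambda\,\Lambda^{-1}.
\]
Its curvature is $F'^l=M_{kl}*e^k$, where $M_{kl}=N_{kl}/\nu$.
The dilatino equation is equivalent to (\ref{N}), that is, to
\be\label{dilforms}
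F'\cdot e=-\vol_h,\qquad (F'\times e)^j=iu_j\vol_h .
\ee
Given this, multiply (\ref{grav}) by $q^{-1}$ on the right.
The trace is (\ref{det}), and the traceless part reads
\be\label{X}
X^m\equiv A'^m-\varpi^m=-i(M_{mj}+\delta_{mj})e^j .
\ee
For any $X^m=X_{mj}e^j$ one has
\be\label{cross}
(X\times e)^a=(\delta_{ak}X_{mm}-X_{ka})*e^k .
\ee
The curvature of the connection $A'+ie$ is therefore
\[
F'^a+i(X\times e)^a-*e^a=
\big[M_{ka}-\delta_{ka}+i(\delta_{ak}X_{mm}-X_{ka})\big]*e^k .
\]
Since $M_{kk}=-1$, this vanishes exactly when (\ref{X}) holds.
Transforming back by $\Lambda$, we see that the gravitino equation says that
\be\label{flat}
A+iE\ \text{ is flat},\qquad\text{where}\quad
E\cdot\sigma=q^{-1}(e\cdot\sigma)q .
\ee

\medskip\noindent{\bf 2. Class I: hyperbolic space.--}
A real gauge transformation removes the unitary factor in the polar
decomposition of $q$. We then have
\be\label{q}
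q=(1+v\cdot\sigma)^{1/2},\qquad |v|^2=1-\nu^2 ,
\ee
with a real vector $v$. In particular $W\geq1$.
Split $e$ into its parts along and orthogonal to $v$, and put
$\vartheta=e_\parallel+We_\perp$. This coframe is smooth also where $v=0$.
Since $q^{-1}(e_\perp\cdot\sigma)=W(e_\perp\cdot\sigma)q$, we find
\[
E=\vartheta-iv\times\vartheta,\qquad A+iE=\omega+i\vartheta,\qquad
\omega\equiv A+v\times\vartheta .
\]
The imaginary and real parts of (\ref{flat}) are
\[
d\vartheta+\omega\times\vartheta=0,\qquad
d\omega+\tfrac12\omega\times\omega=\tfrac12\vartheta\times\vartheta .
\]
They state that $\gamma=\vartheta^a\vartheta^a$ is a metric of constant
curvature $-1$ with spin connection $\omega$. Until the end of the
discussion of class I, derivatives and vector components refer to $\gamma$.

It remains to impose (\ref{dilforms}).
From $A=\omega-v\times\vartheta$ and (\ref{cross}) we obtain
\be\label{P}
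F^a=P_{ka}*_\gamma\vartheta^k,\qquad
P_{ka}=\nabla_av_k+v_kv_a+(1-\dv v)\,\delta_{ka}.
\ee
Write $E^a=Y_{ak}\vartheta^k$, where $Y=1-iv\times$. Then
\[
\det Y=\nu^2,\qquad \nu^2Y^{-1}=1-vv^{T}+iv\times,\qquad
\vol_h=\nu^2\vol_\gamma .
\]
The first of Eqs.~(\ref{dilforms}) is $P_{ka}Y_{ak}=-\nu^2$, or
\be\label{c1}
2(2-\dv v)+i\,v\cdot\curl v=0 .
\ee
The second, rotated back by $\Lambda$ and contracted with $Y_{an}$, is
$\epsilon_{abc}Y_{an}Y_{ck}P_{kb}=i\nu^2\nabla_nu$.
Using $\epsilon_{abc}Y_{an}Y_{ck}=\nu^2\epsilon_{nrk}(Y^{-1})_{rb}$, it becomes
\[
\epsilon_{nrk}(\delta_{rb}-v_rv_b+i\epsilon_{rpb}v_p)P_{kb}
=\tfrac i2\nabla_n|v|^2 .
\]
The real part of the left-hand side is $\curl v-v\times(v\cdot\nabla)v$.
The imaginary part is
$v_kP_{kn}-v_nP_{kk}=\frac12\nabla_n|v|^2+(\dv v-2)v_n$.
With $(v\cdot\nabla)v=\frac12\nabla|v|^2-v\times\curl v$ the equation takes
the form
\be\label{c2}
\nu^3\curl(Wv)+(v\cdot\curl v)\,v+i(\dv v-2)\,v=0 .
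\ee
Together, (\ref{c1}) and (\ref{c2}) are equivalent to $\dv v=2$ and
$\curl(Wv)=0$. Hence locally $Wv=\nabla f$, and the whole system reduces to
\be\label{cmc}
\dv v=2,\qquad v=\frac{\nabla f}{W},\qquad W=\sqrt{1+|\nabla f|^2}.
\ee
The fields are
\be\label{sol}
\begin{gathered}
ds^2=a^2W(dt^2-h),\qquad h=\frac{\gamma+df^2}{W^2},\\
A=\omega-v\times\vartheta,\qquad 2e^{2\phi}=a^2W .
\end{gathered}
\ee
Every step is reversible, and the Killing spinor is (\ref{q}).

Two solutions can be written down at once. If $f$ depends only on the
distance $\rho$ from a point, regularity there fixes
$|v|=\coth\rho-\rho/\sinh^2\rho$. Then $h=d\rho^2+R^2d\Omega^2$ and
\[
R^2=2\rho\coth\rho-\frac{\rho^2}{\sinh^2\rho}-1,\qquad
W=\frac{\sinh\rho}{R},
\]
while the gauge field amplitude is $w=\cosh\rho-|v|\sinh\rho=\rho/\sinh\rho$.
This is the CV monopole. We denote it by $f_{\rm CV}(\rho)$, with
$f_{\rm CV}(0)=0$. Next, use cylindrical coordinates,
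\be\label{cyl}
\gamma=dr^2+\sinh^2r\,d\varphi^2+\cosh^2r\,dz^2 .
\ee
If $f=f(r)$ is regular on the axis, then $|v|=\tanh r$ and
$f=\cosh r+{\rm const}$. One finds $W=\cosh r$ and
$h=dr^2+\tanh^2r\,d\varphi^2+dz^2$, and the gauge field is Abelian.
This is the string of \cite{COO}.

\medskip\noindent{\bf 3. Class II.--}
If $\det q=0$, then $\eta$ is a tensor product. Local rotations of the frame
and of the gauge make it a constant spinor with $\sigma_3=\tau_3=1$.
Write $X^+=X^1+iX^2$. The four components of (\ref{dil}) give
\be\label{B2}
B^3_k=\delta_{k3}-u_k,\qquad B^+_k=\beta\,(1,i,0)_k
\ee
for some complex function $\beta$. The components of (\ref{grav}) then give
\be\label{conn2}
\begin{gathered}
\varpi^+=i(1-u_3)e^++i(u_1+iu_2)e^3,\\
\varpi^3+A^3=u_2e^1-u_1e^2,\qquad A^+=-i\beta e^+ .
\end{gathered}
\ee
With this $\varpi^+$ the structure equations read
\[
d(We^3)=0,\qquad de^+=\big[(1-u_3)e^3-i\varpi^3\big]\wedge e^+ .
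\]
Thus $e^3=d\xi/W$, and the flow orthogonal to the surfaces $\xi={\rm const}$
preserves their conformal structure. Transport an isothermal coordinate
$\zeta=x+iy$ along this flow. Opposite rotations of the frame and the gauge
about the third axis leave $\eta$ unchanged, and we use them to set
$e^+=G\,d\zeta$ with $G>0$. The second structure equation is now equivalent to
\[
(\ln G)_3=1-u_3,\qquad \varpi^3=(\ln G)_1e^2-(\ln G)_2e^1 .
\]
In terms of $Z=WG$, these relations and (\ref{conn2}) become
\be\label{sol2}
\begin{gathered}
W=\frac{Z}{Z_\xi},\qquad h=\frac{Z_\xi^2}{Z^2}\,d\xi^2+Z_\xi^2|d\zeta|^2,\\
A^3=\partial_y\ln Z\,dx-\partial_x\ln Z\,dy .
\end{gathered}
\ee

Finally, (\ref{B2}) must be the curvature of $A$. Its $+$ component is
$dA^++(iA^3+e^3)\wedge A^+=0$. Since $iA^3+e^3=d\ln Z$ modulo $d\zeta$,
this gives
\be\label{k}
A^+=\frac{k(\zeta)\,d\zeta}{Z},\qquad k\ \text{holomorphic}.
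\ee
In $F^3=dA^3+|\beta|^2e^1\wedge e^2$ the $\xi x$ and $\xi y$ components hold
identically. As $G^2(1-u_3)=ZZ_{\xi\xi}$, the $xy$ component is
\be\label{toda}
(\partial_x^2+\partial_y^2)\ln Z+ZZ_{\xi\xi}=\frac{|k(\zeta)|^2}{Z^2},
\qquad Z>0,\quad Z_\xi>0 .
\ee
These steps are again reversible. For $k=0$ the gauge field is Abelian, and
(\ref{toda}) resembles the flow equations found for other wrapped branes in
\cite{ABBR}.

\medskip
We have arrived at the first main result.

\medskip\noindent
{\it A static, purely magnetic configuration of the model (\ref{L}) has a
time-independent Killing spinor locally if and only if it is locally given by
(\ref{cmc}), (\ref{sol}) or by (\ref{sol2})--(\ref{toda}).
All such configurations solve the field equations.}

\medskip
In class I the metric $\gamma$ is defined on all of $M$, and $\gamma\geq h$.
If $h$ is complete, so is $\gamma$. The universal cover of $M$ is then $\HH$,
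and $f$ is defined on the whole of it. To find solitons we must therefore
find entire solutions of (\ref{cmc}).

\section{Axially symmetric solutions}

We use some standard facts about (\ref{cmc}) \cite{GT}.
It obeys the comparison principle, and its solutions are analytic.
Local bounds on $f$ and $W$ imply local bounds on all derivatives.
If $K$ is a Killing vector of $\HH$, then $Kf$ solves the linearized equation.
That equation is elliptic and has no term of order zero, so $Kf$ obeys the
strong maximum principle.

\medskip\noindent{\bf 1. A gradient bound.--}
Consider the graph of $f$ in $\HH\times\RR$, and let $S$ be its shape
operator, with $\tr S=2$. In this paragraph $\nabla$ and $\Delta$ refer to
the induced metric. The function $\nu$ is the vertical component of the unit
normal, and the ambient Ricci curvature along the normal is $-2(1-\nu^2)$.
The standard identities for such a graph are
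\be\label{ids}
\begin{gathered}
|\nabla f|^2=1-\nu^2,\qquad \Delta f=2\nu,\qquad \nabla\nu=-S\nabla f,\\
\Delta\nu=-\big[|S|^2-2(1-\nu^2)\big]\nu .
\end{gathered}
\ee
Let $\chi$ be a function with $\chi'>0$ and $\chi''\leq\frac12\chi'^2$.
Suppose that $u-\chi(f)$ has an interior maximum at a point where $W>1$.
At this point $\nabla u=\chi'\nabla f$, so $\nabla f$ is an eigenvector of $S$
with eigenvalue $\mu=\nu\chi'$. Hence $|S|^2\geq\mu^2+\frac12(2-\mu)^2$, and
\begin{align*}
0&\geq\Delta\big(u-\chi(f)\big)
=|S|^2+(\chi'^2-\chi''-2)(1-\nu^2)-2\nu\chi'\\
&\geq2\nu^2-4\nu\chi'+\tfrac32\nu^2\chi'^2+\tfrac12(1-\nu^2)\chi'^2
>\chi'\big(\tfrac12\chi'-4\nu\big).
\end{align*}
Thus, at every interior maximum of $u-\chi(f)$,
\be\label{max}
W=1\qquad\text{or}\qquad W\chi'(f)<8 .
\ee

Suppose now that $f\geq0$ on a bounded domain, that $f$ is $C^1$ up to the
boundary, and that $f=D$ on the boundary. For $1\leq m\leq D$ apply
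(\ref{max}) with $\chi=-2\ln(m-f)$ on the set $f<m$. This gives
$W(m-f)^2\leq4m^3$ on that set. At a given point choose $m=3f+1$. We obtain
\be\label{grad}
W\leq27(1+f)\qquad\text{wherever }3f+1\leq D .
\ee
The constant does not depend on the domain.

\medskip\noindent{\bf 2. The Dirichlet problem.--}
Represent $\HH$ as the hyperboloid $X_0^2-X_1^2-X_2^2-X_3^2=1$, with
\[
X_0=\cosh r\cosh z,\qquad X_3=\cosh r\sinh z,\qquad
X_1+iX_2=e^{i\varphi}\sinh r .
\]
We use $X_1,X_2,X_3$ as coordinates and call their origin $o$.
For $0<\alpha\leq1$ and $L>0$ define
\[
U=(1+X_1^2+X_2^2+\alpha X_3^2)^{1/2},\qquad \Omega=\{U<\cosh L\}.
\]
The ellipsoid $\Omega$ contains the ball $\rho<L$ and coincides with it for
$\alpha=1$. As $\alpha\to0$ it exhausts the tube $r<L$.

The function $U$ is a subsolution of (\ref{cmc}). To see this, use
\[
\nabla X_i\cdot\nabla X_j=\delta_{ij}+X_iX_j,\qquad
{\rm Hess}\,X_\mu=X_\mu\gamma .
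\]
The first relation gives $|\nabla U|^2\leq U^2-1$, that is, $W_U\leq U$.
Writing $X_0\pm\sqrt{1-\alpha}\,X_3=Ue^{\pm\psi}$, the second gives
${\rm Hess}\,U=U(\gamma-d\psi^2)$. Here
$|d\psi|=\sqrt{1-\alpha}\,\cosh r/U^2\leq1/U$. Therefore
\[
\dv\frac{\nabla U}{W_U}\geq
\frac{U}{W_U}\Big(2+\frac1{W_U^2}-\frac1{U^2}\Big)\geq2 .
\]

Let $f$ solve (\ref{cmc}) in $\Omega$ with $f=0$ on $\partial\Omega$.
Comparison gives
\be\label{squeeze}
U-\cosh L\leq f\leq0 ,
\ee
so $W\leq\cosh L$ on $\partial\Omega$. By (\ref{max}) with $\chi(f)=f$,
the function $W$ is bounded throughout $\Omega$ by a constant that depends
only on $L$.

We can now apply the continuity method in $\alpha$. For $\alpha=1$ the
solution is $f_{\rm CV}-f_{\rm CV}(L)$. The set of $\alpha$ for which a
solution exists is open, because the linearized Dirichlet problem is
invertible. It is closed in $(0,1]$ by the $C^1$ bound and the global H\"older
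and Schauder estimates (\cite{GT}, Chapters 13 and 6). Hence there is a
solution for every $\alpha\in(0,1]$. It is unique, and it depends continuously
on $\alpha$ in $C^2$. By uniqueness it is axially symmetric and even in each
$X_i$.

Consider the Killing vectors $K_i=X_0\partial_i$ and
$K_{31}=X_3\partial_1-X_1\partial_3$. On $\partial\Omega$ the gradient of $f$
is a non-negative multiple of $\nabla U$. Thus $K_if\geq0$ on the boundary of
$\Omega\cap\{X_i>0\}$, and $K_{31}f\geq0$ on the boundary of
$\Omega\cap\{X_1>0,\,X_3>0\}$. The maximum principle and the reflection
symmetries give
\be\label{mono}
X_i\,K_if\geq0\quad(\text{no sum}),\qquad X_1X_3\,K_{31}f\geq0 .
\ee
In particular $f$ has its minimum at $o$. Since the Hessian there has trace 2,
\be\label{hess}
{\rm Hess}\,f(o)={\rm diag}(1-\lambda,\,1-\lambda,\,2\lambda)
\ee
for some number $\lambda$.

\medskip\noindent{\bf 3. The range of $\lambda$.--}
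For fixed $L$, the number $\lambda$ is continuous in $\alpha$ and equals $1/3$
at $\alpha=1$. We claim that it tends to zero as $\alpha\to0$.

The bound on $W$ is independent of $\alpha$. So any sequence $\alpha\to0$ has
a subsequence along which $f$ converges to a solution $f_*$ on the tube $r<L$.
By (\ref{squeeze}), $\cosh r-\cosh L\leq f_*\leq0$.
Since $K_3=\partial_z$, the function $f_*$ is non-decreasing in $|z|$.
As $z\to\infty$ it therefore converges to a solution that depends only on $r$,
is regular on the axis and vanishes at $r=L$. That solution is
$\cosh r-\cosh L$, and it bounds $f_*$ from above. Hence
$f_*=\cosh r-\cosh L$, for which $\lambda=0$. This proves the claim.

It follows that for each $L$ every value $\lambda\in(0,1/3)$ is attained.

\medskip\noindent{\bf 4. Entire solutions.--}
Fix $\lambda\in(0,1/3)$. For each $L$ choose $\alpha$ so that (\ref{hess})
holds, and add a constant to $f$ to make $f(o)=0$. Comparison on the ball
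$\rho<L$ shows that the new boundary value satisfies
$D\geq f_{\rm CV}(L)$, so $D\to\infty$ as $L\to\infty$.

Integrating (\ref{grad}) along the geodesics from $o$, we see that the ball
$3e^{27\rho}\leq D$ lies in $\Omega$, and that $1+f\leq e^{27\rho}$ on it.
Thus $f$ and $W$ are locally bounded, uniformly in $L$.
A subsequence converges with all derivatives to a solution $f_\lambda$ on the
whole of $\HH$. The limit has the same symmetries, obeys (\ref{mono}) and
(\ref{hess}), and satisfies
\be\label{gradlim}
f_\lambda\geq0,\qquad W\leq27(1+f_\lambda)\quad\text{everywhere}.
\ee
By (\ref{sol}) it defines a smooth supersymmetric solution on
$\RR\times\HH\cong\RR^4$.

\medskip\noindent{\bf 5. Global structure.--}
Take a curve of finite length in the metric $h$.
From $h\geq df^2/W^2$ and (\ref{gradlim}), the function $\ln(1+f)$ is bounded
along it, and hence so is $W$. From $h\geq\gamma/W^2$, the curve has finite
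hyperbolic length and stays in a compact set. Therefore $h$ is complete.

The spacetime is conformal to $dt^2-h$, so it is globally hyperbolic.
Along any of its geodesics, $W\dot t$ and $W(\dot t^2-|\dot x|_h^2)$ are
constant. Since $W\geq1$, both $\dot t$ and $|\dot x|_h$ are bounded.
All timelike, null and spacelike geodesics are therefore complete.

\medskip\noindent{\bf 6. The centre.--}
By (\ref{hess}) none of the $K_if_\lambda$ vanishes identically.
The strong maximum principle then gives $K_if_\lambda>0$ for $X_i>0$.
So $o$ is the only zero of $v$, and the only point at which the dilaton
takes its minimum value. There $h=\gamma$ and
\be\label{inv}
{\rm Hess}\,u={\rm diag}\big((1-\lambda)^2,(1-\lambda)^2,4\lambda^2\big),
\qquad B^a_k=-{\rm diag}(\lambda,\lambda,1-2\lambda),
\ee
where we used (\ref{P}).

The ratio $4\lambda^2/(1-\lambda)^2$ of the eigenvalues of the Hessian is
unchanged by diffeomorphisms, gauge transformations and changes of $a$.
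It increases from 0 to 1 on $(0,1/3)$. Hence the solutions are pairwise
inequivalent, and none of them is spherically symmetric.
The magnetic field at $o$ spans su(2), so the gauge field cannot be reduced
to an Abelian one.

At $o$, Eq.~(\ref{dil}) is $B^a_k\sigma_k\tau_a\eta=\eta$. This operator has
the eigenvalue 1 on the singlet and the eigenvalues
$2\lambda-1$, $2\lambda-1$, $1-4\lambda$ on the triplet.
A solution of (\ref{grav}) is determined by its value at one point.
There is thus just one complex $\eta$, and exactly four supercharges are
preserved.

\medskip\noindent{\bf 7. The ends of the interval.--}
By (\ref{gradlim}), every sequence with $\lambda\to0$ or $\lambda\to1/3$ has a
subsequence converging to an entire solution $f$ that obeys (\ref{mono}).
In the first case put $(K,p_0)=(K_3,X_3)$, and in the second put
$(K,p_0)=(K_{31},X_1X_3)$. By (\ref{hess}), $Kf$ vanishes at $o$ to an order
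higher than the degree of $p_0$.

Suppose that $Kf\not\equiv0$. Its leading Taylor polynomial $p$ is then
harmonic, since the linearized operator has the Laplacian as its principal
part at $o$. So $p$ is orthogonal to $p_0$ on the unit sphere.
But $p\,p_0\geq0$ by (\ref{mono}), which forces $p=0$, a contradiction.
Hence $Kf=0$. Together with the axial symmetry this gives $f=\cosh r-1$ in
the first case and $f=f_{\rm CV}$ in the second.

\section{Behaviour at infinity}

The dilaton of the string is constant along its axis, whereas that of the
CV monopole grows in every direction. We now show that the new solutions are
localized in the same sense as the monopole: $W\to\infty$ at infinity.

\medskip\noindent{\bf 1. The flux function.--}
Put $\sh=\sinh r$ and $\ch=\cosh r$. Let $v_r=f_r/W$ and $v_z=f_z/(\ch W)$ be
the orthonormal components of $v$; on $f$ and $I$, subscripts denote
derivatives. For an axially symmetric solution, $\dv v=2$ is the
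integrability condition for
\be\label{I}
I_r=\sh\,v_z,\qquad I_z=\sh\ch\,(\tanh r-v_r).
\ee
We choose $I=0$ on the axis. For our solutions $I$ then vanishes at $z=0$ too.
One has
\[
\ch^2/W^2=1+2I_z-I_z^2/\sh^2-I_r^2\coth^2r .
\]
With ${\cal G}_{ij}=\delta_{ij}+W^2v_iv_j$, the identity
$\partial_z(Wv_r)=\partial_r(\ch Wv_z)$ becomes
\be\label{dual}
{\cal G}_{zz}I_{rr}-\frac{2{\cal G}_{rz}}{\ch}I_{rz}
+\frac{{\cal G}_{rr}}{\ch^2}I_{zz}+{\cal N}I_r=0,
\ee
\[
{\cal N}=\tanh r-{\cal G}_{zz}\coth r
+\frac{W^2v_r}{\ch^2}\big[1+(1+\coth^2r)I_z\big].
\]
This equation is elliptic for $r>0$, and its coefficients depend only on
$r$, $I_r$ and $I_z$. Differentiating it with respect to $z$ shows that $I_z$
obeys the strong maximum principle.

For $z\geq0$, the inequalities (\ref{mono}) give
$0\leq\sh v_z\leq v_r\tanh z\leq1$. Therefore
\be\label{Ir}
0\leq I\leq r\qquad(z\geq0).
\ee

\medskip\noindent{\bf 2. $I$ is non-decreasing in $z$.--}
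For each $b\geq0$, Eq.~(\ref{cmc}) has the entire solution
\be\label{fb}
f^b=bz+\int_0^r\tanh r'\sqrt{\cosh^2r'+b^2}\,dr' ,
\ee
for which $W^2=\ch^2+b^2$ and $v_r=\tanh r$.
We use these as barriers for the Dirichlet problem of Section 5.

The boundary of $\Omega$ is $\ch=\cosh L/\kappa(z)$, where $\kappa^2=1+x$ and
$x=\alpha\sinh^2z$. Along it,
$df^b/dz=b-\sqrt{\ch^2+b^2}\,\kappa'/\kappa$.
This is positive for $z<0$. For $z>0$ it has the sign of
\[
b^2-\cosh^2L\;\frac{x}{1+(2-\alpha)x}\;\frac{\alpha+x}{1+x}\,,
\]
and the product of the two fractions increases with $x$, starting from zero.
So each point of $\partial\Omega$ with $z\geq0$ is, for a suitable $b$,
a maximum point of $f^b$ on $\partial\Omega$.

By comparison, $f\geq f^b-\max_{\partial\Omega}f^b$ in $\Omega$, with equality
at that point. There both gradients point along the outward normal, and
$|\nabla f|\leq|\nabla f^b|$. Hence $v_r\leq\tanh r$ on $\partial\Omega$,
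where we use the reflection symmetry for $z<0$. Thus $I_z\geq0$ on
$\partial\Omega$, while $I_z=0$ on the axis. The maximum principle gives
$I_z\geq0$ in $\Omega$, and in the limit
\be\label{Iz}
I_z\geq0\qquad\text{for }f_\lambda .
\ee

\medskip\noindent{\bf 3. $I$ is unbounded.--}
Suppose that $I\leq M_0$ for $z\geq0$, with $M_0>0$. Fix $\varepsilon>0$.
For small $\delta>0$ put $\ell=\sqrt{M_0/\delta}$ and
\[
J=\varepsilon+\delta\,(r+2\ell z-z^2).
\]
On the boundary of the rectangle $0\leq r\leq M_0/\delta$, $0\leq z\leq\ell$
we have $I<J$. If $I-J$ had a positive maximum inside, then $r>\varepsilon$
there by (\ref{Ir}). Also $I_r=\delta$ and $0\leq I_z\leq2\sqrt{M_0\delta}$
at that point, and (\ref{dual}) would imply
\[
0\leq{\cal N}-2\,{\cal G}_{rr}/\ch^2 .
\]
However, as $\delta\to0$ we have ${\cal G}_{rr}/\ch^2\to1$ and
${\cal N}\to2\tanh r-\coth r\leq1$, uniformly in $r\geq\varepsilon$.
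This is a contradiction for small $\delta$, so $I\leq J$.
Letting $\delta\to0$ and then $\varepsilon\to0$ gives $I\equiv0$.
Then $f_z\equiv0$, which contradicts $\lambda>0$.

\medskip\noindent{\bf 4. The dilaton diverges.--}
We first note that $|S|$ is bounded on the graph of $f_\lambda$.
The graph is complete, and it is stable because $\nu>0$ solves the Jacobi
equation in (\ref{ids}). If $|S|$ were unbounded, the usual rescaling about
points of almost maximal curvature would produce a complete, two-sided,
stable, non-flat minimal hypersurface in $\RR^4$. No such hypersurface exists
\cite{CL}.

A unit vector of $\HH$ lifts to a tangent vector of the graph of length at
most $W$. By (\ref{ids}), its action on $\nu^2$ is at most $2|S|$ in absolute
value. Thus $\nu^2$ is uniformly Lipschitz on $\HH$.

Suppose that $W$ stays bounded along a divergent sequence $(r_j,z_j)$, where
we may take $z_j\geq0$. Then $W$ is bounded on balls of a fixed radius
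$\delta$ about these points. After passing to a subsequence there are two
cases.

In the first case $r_j\to\infty$. Then $\tanh r-v_r\geq\varepsilon>0$ on the
balls for large $j$. By (\ref{I}) and (\ref{Iz}),
\[
I(r_j,\,z_j+\delta/\cosh r_j)\geq\varepsilon\delta\sinh r_j ,
\]
which contradicts (\ref{Ir}).

In the second case $r_j$ converges and $z_j\to\infty$.
By (\ref{Ir}) and (\ref{Iz}), $I$ increases to a finite limit $I_\infty(r)$ as
$z\to\infty$. Along a subsequence, the translates $\nu^2(r,z+z_j)$ converge
locally uniformly to a continuous function that is not identically zero.
Take a connected component of the set where this function is positive.
On it the translates of $v$ converge smoothly, along a further subsequence,
to a solution with flux function $I_\infty(r)$.

This limit is independent of $z$ and has $v_r=\tanh r$. Then
$\partial_rf_z=\partial_zf_r=0$, so $f_z$ is a constant $b\geq0$ and the limit
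is (\ref{fb}). For that solution $\nu^2=1/(\ch^2+b^2)$ has no zeros, so the
component is all of $\HH$. Consequently
\[
I(r,z)\leq I_\infty(r)\leq
\int_0^\infty\frac{b\tanh r'\,dr'}{\sqrt{\cosh^2r'+b^2}}<\infty ,
\]
contrary to paragraph 3. We conclude that $W\to\infty$ at infinity.

\medskip\noindent{\bf 5. The magnetic charge.--}
It was pointed out in \cite{CV2} that the model has no Higgs field with which
to define a gauge invariant magnetic charge. The Killing spinor supplies one.
The vector $v$, defined in any gauge by $q^\dagger q=1+v\cdot\sigma$, is an
isovector. We have shown that $|v|\to1$ at infinity and that $v$ has a single
zero, which is non-degenerate. So $v/|v|$ has degree one on large spheres,
and 't~Hooft's electromagnetic tensor \cite{tH} built from it carries one unit
of magnetic flux.

\medskip
Sections 5 and 6 together establish the second main result.

\medskip\noindent
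{\it For every $\lambda\in(0,1/3)$ the model (\ref{L}) has a smooth, static,
purely magnetic, axially symmetric solution on $\RR^4$ that is geodesically
complete and globally hyperbolic and preserves exactly 1/4 of the
supersymmetries. Its gauge field is irreducible and has unit magnetic charge.
Its dilaton has a single minimum in space and tends to infinity in all
directions. The solutions are not spherically symmetric, and different
values of $\lambda$ give inequivalent solutions. They converge on compact sets
to the CV monopole as $\lambda\to1/3$ and to the Abelian string as
$\lambda\to0$.}

\section{Lifting the solutions to ten dimensions}

Inserting $f_\lambda$ into (\ref{sol}) and (\ref{lift}) gives solutions of
leading order string theory on $\RR^{1,3}\times M_6$, with
$M_6\cong\RR^3\times S^3$. The metric on $M_6$ is complete, because the base
is complete and the fibre is compact. By \cite{Strom}, the spinor $\eta$
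defines a complex structure and a holomorphic volume form on $M_6$.
The metric is conformally balanced, and it is pluriclosed since $dH=0$.
It is not K\"ahler, since $H\neq0$.

The complex structure is easy to identify. A complex vector with components
$x^i$ and $y^a$ in the frame $(e^i,\Theta^a)$ annihilates $\eta$ when
$(x\cdot\sigma)q=iq(y\cdot\sigma)$. This means that $\Theta+iE$ vanishes on it.
Now $\Theta+iE=\omega+i\vartheta-\theta$ is, up to a rotation of the frame,
the Maurer--Cartan form of SL(2,$\mathbb C$), viewed as the spin bundle of $\HH$.
Hence $M_6$ is the deformed conifold SL(2,$\mathbb C$) for every $\lambda$.

The group SU(2)$\times$U(1) acts on the solutions with generic orbits of
codimension two. The function $W$ takes its minimum on a single three-sphere,
and its Hessian in the normal directions is given by (\ref{inv}).
For the SU(2)$\times$SU(2)-invariant solutions of \cite{BB,FG,PR} this Hessian
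is isotropic. Our solutions are therefore distinct from all of those, and from
one another, in ten dimensions as well.

\section{Summary}

We have solved the supersymmetry conditions for static, purely magnetic
fields in the half-gauged Freedman--Schwarz model without assuming any spatial
symmetry. They reduce either to the constant mean curvature equation
(\ref{cmc}) or to the Toda-like equation (\ref{toda}).
Through the first of these we have shown that the CV monopole is the limit of
a continuum of regular non-Abelian monopoles with the same charge and the same
amount of supersymmetry.

Several questions are not settled here. The new solutions are obtained by an
existence proof and not in closed form. We have not shown that $f_\lambda$ is
unique for given $\lambda$, or that it can be chosen to depend continuously on
$\lambda$ inside the interval. We have not determined the rate at which the
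dilaton diverges or the asymptotic form of the metric.
Nor have we classified all complete solutions in either class.
The first step towards such a classification would be to decide whether every
entire solution of (\ref{cmc}) that is bounded below is axially symmetric.

\end{document}
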